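\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\sT}{\mathsf T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}

\title{A convex lifting of polynomial size\\ for the anisotropic Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dimension $d\ge3$, smooth anisotropic conductivities were recently shown to be determined, up to a change of variables, by their Dirichlet-to-Neumann map. We prove that they can be computed in polynomial time by convex programming. We consider an arbitrary bounded class of smooth, uniformly elliptic conductivities on a ball, equal to the identity near the boundary. From $O(L^{2d-2})$ noisy measurements we build one semidefinite feasibility problem of size polynomial in $L$. Each of its feasible points gives the conductivity, up to a diffeomorphism, with error $L^{-s}$, where $s$ is arbitrary. Noise of size $\delta$ leads to an error $O(|\log\delta|^{-s})$. No source condition, smallness, analyticity or geometric assumption is needed. The only non-convex step is a lookup in a finite table that does not depend on $L$. The proof combines a lifting across $O(\log\log L)$ scales with a global Carleman estimate for functions whose values are functionals on the space of solutions.
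\end{abstract}

{\bf Keywords:} anisotropic Calder\'on problem, lifting, convex relaxation, semidefinite programming, Carleman estimates.

\section{Introduction}

\subsection{Anisotropic media and the Calder\'on problem}
Electrical impedance tomography images the inside of a body from voltages and currents recorded on its surface. Muscle, nerve fibres and layered rocks conduct better in some directions than in others, so their conductivity is a field $\sigma$ of symmetric positive definite matrices. A boundary voltage $f$ produces the potential $u=u^\sigma_f$ that solves
\[
P_\sigma u:=\dv(\sigma\nabla u)=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\partial\Omega ,
\]
and the measurements are described by the Dirichlet-to-Neumann map $\Lambda_\sigma\colon f\mapsto\sigma\nabla u\cdot\nu|_{\partial\Omega}$. If a diffeomorphism $\Psi$ fixes the boundary pointwise, the conductivity
\[
\Psi_*\sigma=\frac{D\Psi\,\sigma\,D\Psi^T}{|\det D\Psi|}\circ\Psi^{-1}
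\]
has the potentials $u_f^\sigma\circ\Psi^{-1}$ and the same map. The anisotropic Calder\'on problem asks for $\sigma$ up to this invariance.

The map $\sigma\mapsto\Lambda_\sigma$ is nonlinear and its inversion is exponentially unstable \citep{Ma01}. The usual convergence guarantees for iterative methods therefore require an initial guess whose quality must improve rapidly with the resolution. \citet{APS25} proposed to avoid this difficulty by lifting the problem and solving a convex relaxation. Our aim is to construct a lifting that provably succeeds, at polynomial cost, for general smooth anisotropic conductivities.

\subsection{Previous works}
For smooth isotropic conductivities and $d\ge3$, uniqueness is due to \citet{SU87}, and reconstruction to \citet{Na88} and \citet{No88}. For a long time, anisotropic results were confined to the plane \citep{ALP05}, to analytic coefficients \citep{LU89} and to special conformal classes \citep{DKSU09}. In 2026, \citet{Li26} and \citet{MS26} obtained local rigidity at Euclidean and conformally Euclidean metrics, and \citet{OA26} proved uniqueness for all smooth metrics. \citet{CFKU26} simplified that proof, added lower order terms and treated the linearized problem. These recent results concern uniqueness. For piecewise constant anisotropic conductivities on a known partition, a regularized reconstruction is given by \citet{Ga26}.

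On the algorithmic side, \citet{KLZ19} convexify an approximate isotropic model by means of Carleman weights. \citet{Ha23} shows that the piecewise constant isotropic problem is equivalent to a convex semidefinite program. \citet{AS22} obtain global convergence on finite-dimensional spaces by searching a lattice for an initial guess; the lattice depends on the space and on its stability constant. \citet{APS25} adapt PhaseLift \citep{CSV13} to Schr\"odinger potentials in a finite-dimensional space. They prove recovery by nuclear norm minimization when the integral of the potential is known and a non-degenerate source condition holds, and they leave this condition open for boundary measurements.

We know of no convex formulation, and of no algorithm of polynomial complexity, for general smooth anisotropic conductivities in dimension $d\ge3$.

\subsection{Contributions}
Let $d\ge3$, let $B_r\subset\RR^d$ be the ball of radius $r$ about the origin, and let $\Omega=B_1$. Fix $r_0\in(0,1)$ and positive numbers $E_0,E_1,\dots$. We denote by $\cA$ the set of smooth symmetric matrix fields $\gamma$ on $\RR^d$ such that
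\[
\gamma=I\text{ outside }B_{r_0},\qquad \gamma\ge E_0^{-1}I,\qquad \|\gamma\|_{C^j}\le E_j\quad(j\ge0).
\]
Every smooth conductivity equal to $I$ near $\partial\Omega$ lies in such a class. Let $\cF_L\subset L^2(\partial\Omega)$ be spanned by the spherical harmonics of degree at most $L$, and let $\Pi_L$ be the orthogonal projection onto it. The data are a noisy version $z$ of the matrix $\Lambda^L_\gamma=\Pi_L\Lambda_\gamma|_{\cF_L}$. Such matrices carry the Frobenius norm.

\begin{theorem}\label{thm:main}
Let $s\ge2$ and $m>d/2+1$ be integers. There is $C=C(\cA,s,m)$ with the following property. For every integer $L\ge C$ and every matrix $z$, Section~\ref{sec:calderon} defines a semidefinite feasibility problem \eqref{relaxed} of size at most $L^C$ and a linear map $X\mapsto\sigma_X$. Assume that $\|z-\Lambda^L_\gamma\|\le e^{-CL}$ for some $\gamma\in\cA$.
\begin{enumerate}
\item The problem is feasible, and a feasible point can be computed from $z$ in $L^C$ arithmetic operations.
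\item There is a smooth diffeomorphism $\Psi$ of $\overline\Omega$, equal to the identity near $\partial\Omega$, such that every feasible point $X$ satisfies
\[
\|\sigma_X-\Psi_*\gamma\|_{H^m(\Omega)}\le L^{-s}.
\]
For exact data, $\Psi$ does not depend on $L$.
\end{enumerate}
\end{theorem}

Thus accuracy $\eps$ costs a power of $1/\eps$. For a noise level $\delta$, the choice $L=\lfloor|\log\delta|/C\rfloor$ gives the error $O(|\log\delta|^{-s})$. We count operations on real numbers, and we regard quantities that do not involve $z$ as precomputed.

To write down the program, a fixed number of entries of $z$ is compared with a finite table. This selects coordinates, together with a ball of fixed radius that contains a representative of the unknown. The table depends on $(\cA,s,m)$ but not on $L$ or $\gamma$. It is obtained by compactness from the uniqueness theorem of \citet{OA26}, and we have no bound on its size. That theorem is used nowhere else. Our relaxation differs from that of \citet{APS25}, and we do not decide whether their source condition holds.

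The proof has two ingredients. The first is a Carleman estimate (Proposition~\ref{prop:carleman}). Three of its underlying ideas already appear in \citet{OA26} or \citet{CFKU26}: a conformal metric of negative curvature, the convexity of its distance on the product manifold, and the subtraction of a first order Taylor polynomial. There they are used locally, to compare two equations with identical data. We need an estimate that is global, holds for vector-valued functions, and tolerates the nonlocal errors caused by discretization and relaxation. We derive it in the manner of \citet{Ho65} and \citet{Be09}. It shows that a lifting at one scale improves an error $\eps$ to $\eps^{1+c}$. As in \citet{Li26}, this step combines a bounded frequency range with interpolation.

The second ingredient places the whole sequence of improvements in a single program. We introduce one copy of the potentials for each scale and lift their tensor product. Since the scales grow doubly exponentially, this product has polynomial dimension. Multiplying constraints by squares is the principle of the hierarchy of \citet{La01}, and reading an identifiability proof as a statement about all feasible points is familiar from the sum-of-squares method \citep{BS14}. As in \citet{DH14}, no objective function is needed.

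\paragraph{Plan of the paper.} Section~\ref{sec:carleman} proves the Carleman estimate. Section~\ref{sec:calderon} defines the lifting and proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} lists open questions. The appendices contain two integrations by parts and the construction of the table.

\section{A Carleman estimate for functionals on solutions}\label{sec:carleman}

\subsection{Statement}
Let $R>1$ and $B=B_R$. Let $\sigma$ be a smooth conductivity on $\RR^d$ with $\sigma\ge E^{-1}I$ and $\|\sigma\|_{C^{10}}\le E$, and set
\[
\cS=\{u\in L^2(B):P_\sigma u=0\}.
\]
Given a weight $\psi$ on $\overline B\times\overline B$ and $\lambda>0$, each $x\in B$ defines a Hilbert norm $\|u\|_x=\|e^{-\lambda\psi(x,\cdot)}u\|_{L^2(B)}$ on $\cS$. We write $|S|_x$ for the corresponding Hilbert--Schmidt norm of an operator $S$ defined on $\cS$. If $W$ maps $\cS$ linearly to functions on $\Omega$ with values in a Hilbert space, we put
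\[
W_xu=(Wu)(x),\qquad \tn{W}^2=\int_\Omega|W_x|_x^2\,dx .
\]

\begin{proposition}\label{prop:carleman}
There are $C$ and $\lambda_0$, depending only on $d,R,E$, and a weight $\psi$ with
\begin{equation}\label{eq:psi}
C^{-1}|x-y|^2\le\psi(x,y)\le C|x-y|^2,\qquad|\nabla_x\psi|\le C,
\end{equation}
such that the following holds. For every $\lambda\ge\lambda_0$, every finite-dimensional Hilbert space $\cK$ and every bounded operator $W\colon\cS\to H^2_0(\Omega;\cK)$ of finite rank,
\[
\lambda^{1/2}\tn{W}\le C\tn{P_\sigma W}.
\]
\end{proposition}

\subsection{A conformal metric of negative curvature}
The metric $g_0=(\det\sigma)^{1/(d-2)}\sigma^{-1}$ satisfies $P_\sigma=\sqrt{\det g_0}\,\Delta_{g_0}$. Put $t=|x|^2$, $F=e^{Mt}$ and $g=e^{2F}g_0$; see \citet{Yu23} for related constructions. With derivatives and norms taken in $g_0$, the sectional curvatures of a plane $\pi$ satisfy
\[
e^{2F}K_g(\pi)=K_{g_0}(\pi)-\tr_\pi\Hess F-|(\nabla F)^{\pi^\perp}|^2
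\le K_{g_0}(\pi)-MF\big(\tr_\pi\Hess t+M|\nabla t|^2\big).
\]
Near the origin $\Hess t>0$, and elsewhere $\nabla t\neq0$. Hence $g$ has negative curvature on $\overline B_{2R}$ for large $M$. The sphere $\partial B_{2R}$ is then also strictly convex, since $\Hess_gt=\Hess t+MF|\nabla t|^2g_0$ on its tangent vectors. We fix such an $M$. By the Cartan--Hadamard theorem, any two points of $B_{2R}$ are joined by a unique geodesic, which depends smoothly on them. We define
\[
\rho=\operatorname{dist}_g(x,y),\qquad\psi=\rho^2/2 .
\]
This weight is smooth and satisfies \eqref{eq:psi}. By the covariance of the conformal Laplacian,
\begin{equation}\label{eq:conf}
P_\sigma u=w_1(\Delta_g+c_g)(w_2u)
\end{equation}
with smooth functions $w_1,w_2>0$ and $c_g$. All geometric bounds used below depend only on $d,R,E$.

From now until the end of the section, derivatives and integrals refer to $g$. The subscripts $1$ and $2$ stand for $x$ and $y$, so that $\psi_{jk}$ are the blocks of the Hessian of $\psi$ on the product. Let $\sT$ be parallel transport from $y$ to $x$, and let $\perp$ denote the component orthogonal to the geodesic. If $y=\exp_xv$, then
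\begin{equation}\label{eq:geom}
-\nabla_1\psi=\sT\nabla_2\psi=v,\qquad g\le\psi_{jj}=g+O(\rho^2),\qquad|\psi_{12}|^2=d+O(\rho^2),\qquad\nabla^3\psi=O(\rho).
\end{equation}
The inequality is Hessian comparison. The expansions hold because $\psi=|x-y|^2/2$ up to fourth order terms in normal coordinates. Moreover, for some $\kappa>0$,
\begin{equation}\label{eq:hess}
\Hess\psi\big((Y_1,Y_2),(Y_1,Y_2)\big)\ge\tfrac78|Y_1-\sT Y_2|^2+\kappa\rho^2\big(|Y_1^\perp|^2+|Y_2^\perp|^2\big).
\end{equation}
Indeed, let $K_g\le-\kappa_0<0$, and let $Y$ be the Jacobi field on $[0,1]$ with end values $Y_1,Y_2$. The left-hand side is at least $\int_0^1|Y'|^2+\kappa_0\rho^2|Y^\perp|^2$. It remains to use $|Y_1-\sT Y_2|^2\le\int_0^1|Y'|^2$ and $|Y_j^\perp|^2\le2\int_0^1(|Y^\perp|^2+|Y'|^2)$.

\subsection{An inequality on the tangent bundle}
For $\tau\ge1$ let $\varphi=\tau\psi(\cdot,0)$. Then $\Hess\varphi\ge\tau g$ and $\Delta\varphi\le C_0\tau$, with $C_0\ge1$. We write $\nabla^h$ and $\nabla^v$ for the horizontal and vertical gradients on $T\Omega$, with measure $dx\,dv$. The next lemma is a Gaussian analogue of the Pestov identity (see \citealp{PSU15}).

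\begin{lemma}\label{lem:fock}
For $a,p\in C_c^\infty(T\Omega)$, let $\mathcal D(a,p)=(\nabla^h-\nabla\varphi)a-(\nabla^v-\lambda v)p$. Then
\[
\|\mathcal D(a,p)\|^2\ge2(d-1)\big(\lambda\|p\|^2+\tau\|a\|^2\big)-C\lambda^{-1}\|(\nabla^v+\lambda v)a\|^2,
\]
where $C$ is independent of $\tau$ and $\lambda$.
\end{lemma}
\begin{proof}
Put $\fa=\nabla^v+\lambda v$ and $t^\pm=\nabla^h\pm\nabla\varphi$. Since $[\fa_i,\fa_j^*]=2\lambda\delta_{ij}$, the space $L^2(T_x\Omega)$ is the orthogonal sum of the spaces $\mathcal H_n$ of Hermite functions, on which $\sum_i\fa_i^*\fa_i=2\lambda n$. They form bundles isomorphic to $\operatorname{Sym}^nT\Omega$, on which $\nabla^h$ is the Levi-Civita connection. Its curvature is $O(n)$, and $\fa$ is parallel. The $\mathcal H_n$ component of $\mathcal D(a,p)$ involves only the $\mathcal H_n$ component of $a$ and the $\mathcal H_{n-1}$ component of $p$. We may thus assume that $a$ and $p$ are sections of these two bundles.

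Every compactly supported section $f$ satisfies $\|t^-f\|^2=\|t^+f\|^2+2\int\Delta\varphi\,|f|^2$. This settles the case $n=0$, in which $p=0$. For $n\ge1$, set $f=\fa a$ and $Y=t^-a$. The adjoint of $t_j^-$ is $-t_j^+$, and $[t_j^+,t_i^-]$ equals $-2(\Hess\varphi)_{ij}$ plus curvature. Two integrations by parts give
\begin{align*}
\Big\|\sum_it_i^-f_i\Big\|^2&\le\sum_{i,j}\langle t_j^+f_i,t_i^+f_j\rangle+2\int\Hess\varphi(f,f)+Cn\|f\|^2\\
&\le\|t^-f\|^2-2(d-1)\tau\|f\|^2+Cn\|f\|^2,
\end{align*}
where we used $\Delta\varphi\,g-\Hess\varphi\ge(d-1)\tau g$. In terms of $Y$ and $a$, this reads
\[
\Big\|\sum_i\fa_iY_i\Big\|^2\le2\lambda n\big(\|Y\|^2-2(d-1)\tau\|a\|^2+Cn\|a\|^2\big).
\]
Therefore
\[
2\langle Y,(\nabla^v-\lambda v)p\rangle=-2\Big\langle\sum_i\fa_iY_i,p\Big\rangle\le2\lambda n\|p\|^2+\|Y\|^2-2(d-1)\tau\|a\|^2+Cn\|a\|^2 .
\]
We conclude by expanding $\|\mathcal D(a,p)\|^2$, since $\|(\nabla^v-\lambda v)p\|^2=2\lambda(n-1+d)\|p\|^2$ and $2\lambda n\|a\|^2=\|\fa a\|^2$.
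\end{proof}

\subsection{Proof of the estimate}
Let $\Phi(x,y)=\lambda\psi(x,y)+\varphi(x)$ and $A_j=e^{-\Phi}(\Delta_j+c_g)e^\Phi$, with $c_g$ evaluated at the $j$-th variable. Norms are now those of $L^2(\Omega\times B)$. We call a function \emph{admissible} if it is smooth on $\Omega\times\overline B$ and vanishes for $x$ outside a compact subset of $\Omega$. When no boundary terms arise, integration by parts gives, for functions $a,w$ and a symmetric tensor $H$,
\begin{align}
\|A_j^*a\|^2-\|A_ja\|^2&=\int8\Phi_{jj}(\nabla_ja,\nabla_ja)+\big[8\Phi_{jj}(\nabla_j\Phi,\nabla_j\Phi)-2\Delta_j^2\Phi+4\nabla_j\Phi\cdot\nabla c_g\big]a^2,\label{I1}\\
\int H(Z^\mp,Z^\mp)&=\int H(\nabla_ja,\nabla_ja)+\big[H(\nabla_j\Phi,\nabla_j\Phi)\pm\dv_j(H\nabla_j\Phi)\big]a^2,\label{I2}\\
\langle A_ja,wa\rangle&=-\int w|\nabla_ja|^2+\int\big[(|\nabla_j\Phi|^2+c_g)w+\tfrac12\Delta_jw-\nabla_j\Phi\cdot\nabla_jw\big]a^2,\label{I3}
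\end{align}
where $Z^\mp=\nabla_ja\mp a\nabla_j\Phi$. The first identity is checked in Appendix~\ref{app:parts}.

For fixed $x$ and large $\lambda$, \eqref{I1} and \eqref{I2} with $H=g$ imply
\begin{equation}\label{eq:classical}
\|A_2^*a\|^2\ge\lambda\big(\|\nabla_2a\|^2+\lambda^2\|\rho a\|^2+\lambda\|a\|^2\big),\qquad a\in H_0^2(B).
\end{equation}
The Dirichlet problem for $A_2A_2^*$ is thus uniquely solvable. The orthogonal projection of $w(x,\cdot)$ onto $\ker A_2\subset L^2(B)$ is
\[
\mathcal Pw=w+A_2^*\beta,\qquad\text{where }A_2A_2^*\beta=-A_2w,\quad\beta(x,\cdot)\in H^2_0(B).
\]
If $w$ is admissible, then so are $\beta$ and $\mathcal Pw$, by elliptic regularity with a parameter.

\begin{proof}[Proof of Proposition~\ref{prop:carleman}]
Summing over a basis of $\cK$, we may take $\cK=\RR$. By \eqref{eq:conf}, we may replace $P_\sigma$ with $\Delta+c_g$. By density, we may assume that $(Wu)(x)=\int_Bw(x,y)u(y)\,dy$ with $w$ admissible. Let $\alpha=\mathcal P(e^\Phi w)$. Since $\ker A_2=e^{-\Phi}\cS$,
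\[
(Wu)(x)=\int_B\alpha\,e^{-\Phi}u\,dy,\qquad(\Delta+c_g)(Wu)(x)=\int_B(\mathcal PA_1^*\alpha)\,e^{-\Phi}u\,dy .
\]
Up to factors $e^{\pm\varphi}$, which do not depend on $\lambda$, the two norms in the proposition are $\|\alpha\|$ and $\|\mathcal PA_1^*\alpha\|$. Lemma~\ref{lem:product} below concludes the proof.
\end{proof}

\begin{lemma}\label{lem:product}
There are $\tau$ and $\lambda_0$ such that $\lambda\|\alpha\|^2\le\|\mathcal PA_1^*\alpha\|^2$ for all $\lambda\ge\lambda_0$ and all admissible $\alpha$ with $A_2\alpha=0$.
\end{lemma}
\begin{proof}
We always take $\lambda$ large in terms of $\tau$. Constants denoted by $C$ are independent of both. Write $\mu=\mathcal PA_1^*\alpha=A_1^*\alpha+A_2^*\beta$, and set
\begin{gather*}
p=\alpha+\beta,\qquad Z_1=\nabla_1\alpha-\alpha\nabla_1\Phi,\qquad Z_2=\nabla_2\beta-\beta\nabla_2\Phi,\qquad Z=(Z_1,Z_2),\\
\cE=\|\nabla_1\alpha\|^2+\lambda^2\|\rho\alpha\|^2+\lambda\|\alpha\|^2+\lambda^{-1}\|A_1\alpha\|^2 .
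\end{gather*}

\emph{Step 1: the size of $\beta$.} By \eqref{I1}, $\|A_1^*\alpha\|^2\le C\lambda\cE$. As $\mathcal P$ is an orthogonal projection, $\|A_2^*\beta\|\le\|A_1^*\alpha\|$. Hence \eqref{eq:classical} gives
\begin{equation}\label{eq:beta}
\|Z_1\|^2+\|Z_2\|^2+\lambda^2\|\rho\beta\|^2+\lambda\|\beta\|^2\le C\cE .
\end{equation}

\emph{Step 2: expansion of $\|\mu\|^2$.} Since $A_2\alpha=0$, the cross term is a commutator. Appendix~\ref{app:parts} shows that
\begin{equation}\label{I4}
\langle A_1^*\alpha,A_2^*\beta\rangle=\int8\Phi_{12}(Z_1,Z_2)+4\beta Z_1\cdot\nabla_1\Delta_2\Phi+4\alpha Z_2\cdot\nabla_2\Delta_1\Phi+\big(2\Delta_1\Delta_2\Phi-8|\Phi_{12}|^2\big)\alpha\beta .
\end{equation}
By \eqref{I2} with $H=\Phi_{jj}$, the right-hand side of \eqref{I1} equals
\[
\int8\Phi_{jj}(Z^-,Z^-)-\big[8|\Phi_{jj}|^2+8\dv_j\Phi_{jj}\cdot\nabla_j\Phi+2\Delta_j^2\Phi-4\nabla_j\Phi\cdot\nabla c_g\big]a^2 .
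\]
By \eqref{eq:geom}, up to $O(\lambda^2\rho^2+\lambda)$, the bracket is $8d\lambda^2+16\lambda\Delta\varphi$ for $j=1$ and $8d\lambda^2$ for $j=2$. The third derivatives in \eqref{I4} are $O(\lambda\rho)$. Dropping $\|A_2\beta\|^2$ and using \eqref{eq:beta}, we get
\begin{equation}\label{eq:expand}
\|\mu\|^2\ge\|A_1\alpha\|^2+I_\psi-8d\lambda^2\|p\|^2+I_\varphi-C\cE,
\end{equation}
where
\[
I_\psi=8\lambda\int\Hess\psi(Z,Z),\qquad I_\varphi=8\int\Hess\varphi(Z_1,Z_1)-16\lambda\int\Delta\varphi\,\alpha^2 .
\]

\emph{Step 3: the term $I_\varphi$.} Subtracting the two versions of \eqref{I2} with $H=\Hess\varphi$ gives
\[
\int\Hess\varphi(Z_1,Z_1)\ge2\lambda\int\Delta\varphi\,\alpha^2-C\cE .
\]
By \eqref{I2} with $H=g$, the same integral is at least $\tau\|Z_1\|^2\ge\frac\tau2(\cE-\lambda^{-1}\|A_1\alpha\|^2)$. We combine these bounds with weights $1-1/C_0$ and $1/C_0$:
\begin{equation}\label{eq:Iphi}
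I_\varphi\ge\frac{4\tau}{C_0}\big(\cE-\lambda^{-1}\|A_1\alpha\|^2\big)-16\lambda\tau\|\alpha\|^2-C\cE .
\end{equation}

\emph{Step 4: derivatives of $\alpha$ in $y$.} Let $\zeta=\zeta(\rho)\in[0,1]$ be smooth, equal to $1$ near $\rho=0$ and to $0$ for $\rho\ge\rho_0$. Here $\rho_0<\operatorname{dist}_g(\Omega,\partial B)$ will be fixed independently of $\tau$ and $\lambda$, and $C$ may depend on it. We have $(A_1-A_1^*)\alpha=4\nabla_1\Phi\cdot\nabla_1\alpha+2\alpha\Delta_1\Phi$. With Step~1, this gives $\lambda\|\nabla_1\psi\cdot\nabla_1\alpha\|^2\le C\cE$, and so
\[
\lambda\|\rho\nabla_1\alpha\|^2\le2\lambda\|\rho Z_1^\perp\|^2+C\cE .
\]
Next, \eqref{I3} with $j=1$ and $w=\rho^2$, together with $|\nabla_1\Phi|^2\ge\frac12\lambda^2\rho^2-|\nabla\varphi|^2$, gives
\[
\lambda^3\|\rho^2\alpha\|^2\le2\lambda\|\rho\nabla_1\alpha\|^2+\|A_1\alpha\|^2+C\cE .
\]
Finally, we use \eqref{I3} with $j=2$ and $A_2\alpha=0$, first for $w=\zeta^2$ and then for $w=\zeta^2\rho^4$. We obtain $\|\zeta\nabla_2\alpha\|^2\le C\cE$ and
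\begin{equation}\label{eq:dy}
\lambda\|\zeta\rho^2\nabla_2\alpha\|^2\le\rho_0^2\lambda^3\|\rho^2\alpha\|^2+C\cE\le\rho_0^2\big(4\lambda\|\rho Z_1^\perp\|^2+\|A_1\alpha\|^2\big)+C\cE .
\end{equation}

\emph{Step 5: the term $I_\psi$.} We regard $\zeta\alpha$ and $\zeta p$ as functions on $T\Omega$ through $y=\exp_xv$. By \eqref{eq:geom},
\[
Z_1-\sT Z_2=(\nabla_1+\sT\nabla_2-\nabla\varphi)\alpha-(\sT\nabla_2-\lambda v)p .
\]
The Jacobi equation has no curvature term in the radial direction, so
\[
\nabla^h=\nabla_1+\sT\nabla_2+O(\rho^2)\nabla_2^\perp,\qquad\nabla^v=\sT\nabla_2+O(\rho^2)\nabla_2^\perp .
\]
Also $\nabla^h\zeta=0$ and $\nabla_2^\perp\beta=Z_2^\perp$. From $7|a|^2\ge6|a+b|^2-42|b|^2$ we deduce
\[
7|Z_1-\sT Z_2|^2\ge6|\mathcal D(\zeta\alpha,\zeta p)|^2-C_1\zeta^2\rho^4\big(|\nabla_2\alpha|^2+|Z_2^\perp|^2\big)-Cp^2,
\]
where $C_1$ does not depend on $\rho_0$. Choose $\rho_0$ with $C_1\rho_0^2\le\min(\kappa,1/2)$. Then \eqref{eq:hess} and \eqref{eq:dy} give
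\[
I_\psi\ge6\lambda\|\mathcal D(\zeta\alpha,\zeta p)\|^2-\tfrac12\|A_1\alpha\|^2-C\cE .
\]
We now apply Lemma~\ref{lem:fock}. Its error term contributes at most $C\cE$, because $\|\zeta\nabla_2\alpha\|^2\le C\cE$. In negative curvature $dv\le dy\le(1+C\rho^2)\,dv$, and $1-\zeta^2\le C\rho^2$. Changing the measure and removing $\zeta$ therefore costs $C\lambda^2\|\rho p\|^2+C\lambda\tau\|\rho\alpha\|^2\le C\cE$. Hence
\begin{equation}\label{eq:Ipsi}
I_\psi\ge12(d-1)\big(\lambda^2\|p\|^2+\lambda\tau\|\alpha\|^2\big)-\tfrac12\|A_1\alpha\|^2-C\cE .
\end{equation}

Since $d\ge3$, we have $12(d-1)\ge8d\ge16$. Inserting \eqref{eq:Iphi} and \eqref{eq:Ipsi} in \eqref{eq:expand} gives $\|\mu\|^2\ge(4\tau/C_0-C)\cE$. We fix $\tau$ large and then $\lambda_0$.
\end{proof}

\section{The anisotropic Calder\'on problem}\label{sec:calderon}

\subsection{Problem formulation}
Fix $r_0<r_1<r_2<1<R<1/r_1$. Let $\theta\in C_c^\infty(B_{r_1})$ equal $1$ near $\overline B_{r_0}$, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $\overline B_{r_2}$. Choose an integer $k\ge10$ such that
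\begin{equation}\label{eq:k}
\Big(s+\frac16\Big)\frac{k-m}{k+3}>s+\frac1{12}.
\end{equation}
Throughout, $\gamma$ and $z$ are as in Theorem~\ref{thm:main}.

\paragraph{Potentials near the boundary.} For $f\in\cF_L$, let $f_l$ and $n_l$ be the components of degree $l$ of $f$ and $zf$. In polar coordinates, define
\[
\tilde u_f=\sum_{l\le L}\Big(f_l\,r^l+\frac{n_l-lf_l}{2l+d-2}\,(r^l-r^{2-d-l})\Big).
\]
For $r>r_0$, the potential $u_f^\gamma$ is given by the full series, with $\Lambda_\gamma$ in place of $z$. Its trace on $\partial B_{r_0}$ has norm at most $CL^{1/2}\|f\|$, and a term of degree $l>L$ decreases at least by the factor $(r_0/r)^l$ between the radii $r_0$ and $r$. The noise is amplified by at most a fixed exponential of $L$. So, if the constant in Theorem~\ref{thm:main} is large enough,
\begin{equation}\label{eq:shell}
\|\tilde u_f-u^\gamma_f\|_{C^2(\Sigma)}\le Ce^{-cL}\|f\|,\qquad\Sigma=\overline\Omega\cap\supp(1-\theta).
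\end{equation}
The same holds for any smaller value of $L$, using the corresponding block of $z$.

\paragraph{Choice of coordinates.} Let $\sigma_0\in\cA$. At a point $x\in\Omega$, the pairs $(\nabla^2u(x),\nabla u(x))$ of local solutions fill the hyperplane $\sigma_0:\nabla^2u+\dv\sigma_0\cdot\nabla u=0$. To see this, solve the Dirichlet problem on shrinking balls, with the corresponding quadratic polynomial as boundary value. By Runge approximation (see \citealp{AC18}) and compactness, there is $l_0$ such that the solutions $u_f^{\sigma_0}$, $f\in\cF_{l_0}$, already fill this hyperplane at every $x\in\overline B_{r_2}$. For an orthonormal basis $(f_i)$ of $\cF_{l_0}$, define boundary values depending on $x$ by
\[
a_0(x)=1,\qquad a_\nu(x)=\sum_i\partial_\nu u^{\sigma_0}_{f_i}(x)\,f_i\quad(1\le\nu\le d).
\]
For $\sigma=\sigma_0$ and $x\in\overline B_{r_2}$, the following properties hold.
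\begin{itemize}
\item[(N1)] The $1$-jets at $x$ of $u^\sigma_{a_0(x)},\dots,u^\sigma_{a_d(x)}$ form a basis of $\RR^{d+1}$.
\item[(N2)] The map $(H,e)\mapsto\big(H:\nabla^2u^\sigma_{f_i}(x)+e\cdot\nabla u^\sigma_{f_i}(x)\big)_i$ is injective on the pairs with $H$ symmetric and trace free.
\end{itemize}
Indeed, the gradients in (N1) form an invertible Gram matrix, and $\tr\sigma_0>0$. Both properties persist, with uniform bounds, for $\sigma$ in a $C^k$ neighbourhood of $\sigma_0$.

\begin{lemma}\label{lem:table}
Let a number $\eps(\sigma_0)>0$ be given for every $\sigma_0\in\cA$. There are an integer $l_*$, a number $\delta_*>0$ and a finite table of pairs, each made of a matrix on $\cF_{l_*}$ and an element of $\cA$, with the following property. Let $\gamma\in\cA$ and $\|z'-\Lambda^{l_*}_\gamma\|\le\delta_*$, and let $\sigma_0$ be paired with a matrix of the table nearest to $z'$. Then there is a smooth diffeomorphism $\Psi$, equal to the identity outside $\supp\theta$ and depending only on $\gamma$ and $\sigma_0$, such that $\sigma^\dagger=\Psi_*\gamma$ satisfies $\|\sigma^\dagger-\sigma_0\|_{C^{k+1}}\le\eps(\sigma_0)$ and
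\begin{equation}\label{eq:gauge}
u^{\sigma^\dagger}_{a_\nu(x)}(x)=\theta(x)\,u^{\sigma_0}_{a_\nu(x)}(x)+(1-\theta(x))\,u^\gamma_{a_\nu(x)}(x),\qquad x\in B_{r_2},\ 0\le\nu\le d .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:table}. The parameters are chosen in the following order. The arguments below are uniform for $\sigma^\dagger$ in a fixed $C^{k+1}$ neighbourhood of $\sigma_0$ on which (N1) and (N2) hold. They require all scales to exceed an integer $L_*=L_*(\sigma_0,\cA,s,m)\ge l_0$. We set $\eps_*=L_*^{-2s}/2$. We then take $\eps(\sigma_0)$ so small that $\sigma^\dagger$ lies in that neighbourhood and $\|\sigma^\dagger-\sigma_0\|_{H^k}\le\eps_*/4$. Finally, we apply Lemma~\ref{lem:table} to the block $z'$ of $z$ on $\cF_{l_*}$, breaking ties by a fixed rule. As the table is finite, all constants are uniform over $\cA$.

We write $P^\dagger=P_{\sigma^\dagger}$ and $u_f^\dagger=u_f^{\sigma^\dagger}$. Note that $u_f^\dagger=u_f^\gamma$ outside $B_{r_1}$.

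\subsection{Lifting}
\paragraph{Scales and unknowns.} Let $\vartheta=1+1/(12s)$ and $L>L_*^2$. Starting from $L_J=L$, set $L_{j-1}=\lceil L_j^{1/\vartheta}\rceil$, and stop at the first value $L_1\le L_*^2$. Then $J=O(\log\log L)$ and
\begin{equation}\label{eq:scales}
L_*\le L_1\le L_*^2,\qquad L_{j+1}\le L_j^\vartheta,\qquad\prod_{j=1}^JL_j\le L^C .
\end{equation}
Put $\eta_j=L_j^{-s-1}$ and $\ell_j=L_j^{-s-5}$. Let $S_j(U)$ be spanned by the tensor product B-splines of degree $k+1$ on the grid $\ell_j\mathbb Z^d$ that are supported in $U$. The standard quasi-interpolant $\mathcal I_j$ \citep{Sc07} is linear, enlarges supports by $O(\ell_j)$, and satisfies
\begin{equation}\label{eq:spline}
\|v-\mathcal I_jv\|_{H^i(Q)}\le C\ell_j\|v\|_{H^{i+1}(3Q)},\qquad i\le k,
\end{equation}
on cubes $Q$ of side at least $1/L_j$.

The unknowns are a symmetric field $\sigma$ such that the entries of $\sigma-I$ lie in $S_J(B_{r_1})$, and linear maps $V_j\colon\cF_{L_j}\to S_j(\Omega)$ for $1\le j\le J$. The function $V_jf$ stands for $\chi u^\dagger_f$. We impose three kinds of constraints. At scale $j$, the function $\tilde u_f$ is computed from the block of $z$ on $\cF_{L_j}$.

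\paragraph{A priori bound.} We require
\begin{equation}\label{C0}
\|\sigma-\sigma_0\|_{H^k}^2\le\eps_*^2 .
\end{equation}

\paragraph{Consistency with the equation and the data.} The function $G^\dagger f=P^\dagger(\chi u_f^\dagger)$ is supported where $\chi$ is not constant. By \eqref{eq:shell}, it differs in $H^1$ by at most $Ce^{-cL_j}\|f\|$ from the known function $G_jf=2\nabla\chi\cdot\nabla\tilde u_f+\tilde u_f\Delta\chi$. Let $Q$ and $Q'$ run over the cubes of the grid $L_j^{-1}\mathbb Z^d$ that meet $\Omega$, with centres $x_Q$ and $x_{Q'}$. For every $Q$ and every $f\in\cF_{L_j}$, we require
\begin{equation}\label{C1}
\|P_\sigma V_jf-G_jf\|^2_{L^2(Q)}\le\eta_j^2\sum_{Q'}e^{-L_j|x_Q-x_{Q'}|}\big(\|V_jf\|^2_{L^2(Q')}+\|G_jf\|^2_{H^1(Q')}\big)+e^{-2\sqrt{L_j}}\|f\|^2 .
\end{equation}
The tolerance is relative to the local size of the solution. This is why a mesh of polynomial size retains the information carried by exponentially small potentials.

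\paragraph{Coordinates.} Let $b_{j,\nu}(x)$ be the right-hand side of \eqref{eq:gauge}, with $\tilde u$ in place of $u^\gamma$. We require
\begin{equation}\label{C2}
\sum_{\nu=0}^d\int_{B_{r_2}}\big|(V_ja_\nu(x))(x)-b_{j,\nu}(x)\big|^2dx\le\eta_j^2 .
\end{equation}

\paragraph{The lifted variable.} Let $\cV$ be the space of real polynomials in $\omega=(\sigma,V_1,\dots,V_J)$ that are affine in each of these $J+1$ blocks separately. Let $\cV_j\subset\cV$ consist of those that depend only on $V_{j+1},\dots,V_J$, so that $\RR=\cV_J\subset\dots\subset\cV_0$. By \eqref{eq:scales}, $\dim\cV\le L^C$. We use the monomial basis associated with $L^2$-orthonormal coordinates on the blocks. A point $\omega$ is lifted to the rank-one form
\[
X^\omega(q,q')=q(\omega)q'(\omega),\qquad q,q'\in\cV .
\]

\subsection{Convex relaxation}
We replace $X^\omega$ with an arbitrary positive semidefinite form $X$ on $\cV$. It defines a seminorm $|q|=X(q,q)^{1/2}$, and the quotient by its null space is a Hilbert space $\cK$. A function of $x$ whose values are polynomials in $\cV$ is regarded as $\cK$-valued, and its norms are taken in the corresponding Bochner spaces. The squares of these norms are linear in $X$.

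For $q\in\cV_0$, we denote by $\eqref{C0}_q$ the inequality $\|q(\sigma-\sigma_0)\|_{H^k}^2\le\eps_*^2|q|^2$. For $q\in\cV_j$, we define $\eqref{C2}_q$ in the same way. Inequality \eqref{C1} makes sense as written for $f\in\cF_{L_j}\otimes\cV_j$, because $V_jf$ then takes values in $\cV_{j-1}$ and $P_\sigma V_jf$ in $\cV$. The relaxed problem is
\begin{equation}\label{relaxed}\tag{$\mathcal P_{\mathrm{relaxed}}$}
\text{find }X\succeq0\quad\text{s.t.}\quad
\left\{\begin{aligned}
&X(1,1)=1,\quad\tr X\le e^L,\\
&\eqref{C0}_q\text{ for all }q\in\cV_0,\\
&\eqref{C1}\text{ for all }j,\ Q\text{ and }f\in\cF_{L_j}\otimes\cV_j,\\
&\eqref{C2}_q\text{ for all }j\text{ and }q\in\cV_j .
\end{aligned}\right.
\end{equation}
Each of the last three lines states that certain quadratic forms in $q$ or $f$, with coefficients linear in $X$, are nonnegative. So \eqref{relaxed} consists of at most $L^C$ linear matrix inequalities of order at most $L^C$. The estimate of the conductivity is
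\[
\sigma_X(x)=X(\sigma(x),1).
\]

\subsubsection{Feasibility}
\begin{proposition}\label{prop:feasible}
Problem \eqref{relaxed} is feasible, and a feasible point can be found in $L^C$ arithmetic operations.
\end{proposition}
\begin{proof}
Let $\omega^\dagger$ be given by $\sigma=I+\mathcal I_J(\sigma^\dagger-I)$ and $V_jf=\mathcal I_jv$, where $v=\chi u_f^\dagger$. Then $\|\sigma-\sigma^\dagger\|_{H^k}\le C\ell_J$. By \eqref{eq:shell}, \eqref{eq:gauge} and \eqref{eq:spline}, the left-hand sides of \eqref{C0} and \eqref{C2} are at most half of the right-hand sides.

For \eqref{C1}, let $M_Q^2$ be the sum over $Q'$, with $v$ and $G^\dagger f$ in place of $V_jf$ and $G_jf$. Interior elliptic estimates give $\|v\|_{H^3(3Q)}\le CL_j^3(\|v\|_{L^2(5Q)}+\|G^\dagger f\|_{H^1(5Q)})$. Since $\ell_jL_j^3=\eta_j/L_j$, it follows from \eqref{eq:spline} that
\[
\|P_\sigma V_jf-G^\dagger f\|^2_{L^2(Q)}+\sum_{Q'}e^{-L_j|x_Q-x_{Q'}|}\|V_jf-v\|^2_{L^2(Q')}\le C(\eta_j/L_j)^2M_Q^2 .
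\]
The bound on the second term shows that $M_Q^2$ is at most a constant times the sum in \eqref{C1}, plus $Ce^{-2cL_j}\|f\|^2$. The bound on the first term then gives \eqref{C1} with slack $\frac12e^{-2\sqrt{L_j}}\|f\|^2$, if $L_*$ is large. Evaluating $q$ and $f$ at $\omega^\dagger$ shows that $X^{\omega^\dagger}$ satisfies the last three lines of \eqref{relaxed}. Its trace is at most $L^C$ by \eqref{eq:scales}, so it is feasible.

The coefficients of the constraints are at most $e^{CL}$. Hence half of the slack persists on a cube of side $e^{-C'L}$ centred at $\omega^\dagger$. The average $\overline X$ of $X^\omega$ over this cube is a tensor product of $J+1$ matrices, each with least eigenvalue at least $e^{-C''L}$. Thus $\overline X\succeq e^{-L^2}I$, and $\overline X$ satisfies all the matrix inequalities with margin $e^{-2L^2}$. Within the hyperplane $X(1,1)=1$, the feasible set therefore contains a ball of radius $e^{-3L^2}$, and it lies in a ball of radius $e^L$. Symmetric Gaussian elimination tests the constraints and provides separating hyperplanes. The ellipsoid method \citep{GLS88} then stops after $L^C$ operations.
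\end{proof}

\subsubsection{Exact and robust recovery}
Let $X$ be feasible. The field $h=\sigma-\sigma^\dagger$ has entries in $\cV$ and is supported in $B_{r_1}$. The next lemma gains accuracy at the price of one tensor factor.

\begin{lemma}\label{lem:step}
Let $L_*$ be large enough and $1\le j\le J$. If $\|qh\|_{H^m}\le L_j^{-s}|q|$ for all $q\in\cV_{j-1}$, then $\|qh\|_{H^m}\le L_j^{-s-1/12}|q|$ for all $q\in\cV_j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:feasible}. By $\eqref{C0}_q$,
\begin{equation}\label{eq:start}
\|qh\|_{H^k}\le2\eps_*|q|\le L_1^{-s}|q|,\qquad q\in\cV_0 .
\end{equation}
Since $L_j^{-s-1/12}=L_j^{-s\vartheta}\le L_{j+1}^{-s}$, Lemma~\ref{lem:step} applies successively for $j=1,\dots,J$. Taking $q=1$ at the end gives $\|h\|_{H^m}\le L^{-s}$. As $\sigma_X-\sigma^\dagger=X(h,1)$ and $|1|=1$, the Cauchy--Schwarz inequality gives the second assertion. For exact data, the block $z'$, and hence $\Psi$, does not depend on $L$.
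\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
In this proof we write $L,V,G,\eta$ for $L_j,V_j,G_j,\eta_j$, and we set
\[
\eps=L^{-s},\qquad\lambda=L^{1/3},\qquad\text{so that }\eta=\eps/L .
\]
If $|q|=0$, the conclusion follows from the hypothesis. We thus fix $q\in\cV_j$ with $|q|=1$, and define
\[
Df=q\,(Vf-\chi u_f^\dagger)\in H_0^2(\Omega;\cK),\qquad f\in\cF_L .
\]

\emph{Step 1: a differential inequality.} We have $P_hw=h:\nabla^2w+\dv h\cdot\nabla w$. By the hypothesis and the Sobolev embedding, $|q'h(x)|+|q'\nabla h(x)|\le C\eps|q'|$ for all $x$ and all $q'\in\cV_{j-1}$. Hence
\begin{equation}\label{eq:Ph}
|P_hw|\le C\eps\big(|\nabla^2w|+|\nabla w|\big)\qquad\text{whenever $w$ takes values in }\cV_{j-1}.
\end{equation}
This applies to the last term of the identity
\[
P^\dagger Df=q(P_\sigma Vf-Gf)+q(Gf-G^\dagger f)-P_h(Df+q\chi u_f^\dagger).
\]
Using \eqref{C1} for $qf$, we obtain
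\begin{equation}\label{eq:ineq}
\|P^\dagger Df\|^2_{L^2(Q)}\le C\eps^2\sum_{Q'}e^{-L|x_Q-x_{Q'}|}\big(\|Df\|^2_{H^2(Q')}+\|u_f^\dagger\|^2_{H^2(Q'\cap\Omega)}\big)+Ce^{-2\sqrt L}\|f\|^2 .
\end{equation}
For the basis functions $f_i$ of $\cF_{l_0}$, we sum over $Q$, use $\|Df_i\|_{H^2}\le C\|P^\dagger Df_i\|_{L^2}$ and absorb. Summing \eqref{C1} as well, we get
\begin{equation}\label{eq:plain}
\|Df_i\|_{H^2}\le C\eps,\qquad\|q(P_\sigma Vf_i-Gf_i)\|_{L^2}\le C\eta .
\end{equation}

\emph{Step 2: the Carleman estimate.} We use the notation of Section~\ref{sec:carleman} for the conductivity $\sigma^\dagger$. For $u\in\cS$, put $f=\Pi_L(u|_{\partial\Omega})$ and $Wu=Df$. Let $B'=B_{(1+R)/2}$. Since $u$ is harmonic for $r_1<|x|<R$, the spherical harmonic components of $u|_{\partial\Omega}$ decay exponentially, and
\[
\|f\|\le C\|u\|_{L^2(B')},\qquad\|u-u_f^\dagger\|_{H^2(\Omega)}\le Ce^{-cL}\|u\|_{L^2(B')} .
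\]
So \eqref{eq:ineq} holds with $Wu$, $u$ and $\|u\|_{L^2(B')}$ in place of $Df$, $u_f^\dagger$ and $\|f\|$. We sum it over an orthonormal basis of $(\cS,\|\cdot\|_{x_Q})$, and then over $Q$. Three consequences of \eqref{eq:psi} control the result.
\begin{itemize}
\item For every operator $S$ we have $|S|_x\le e^{C\lambda|x-x'|}|S|_{x'}$. As $\lambda=L^{1/3}$, these factors are bounded within a cube, and they are absorbed by half of the exponential decay in \eqref{eq:ineq}.
\item Interior estimates on the ball of radius $\lambda^{-1/2}$ about $x\in\Omega$ give $|\nabla^iu(x)|\le C\lambda^{1+d/4}\|u\|_x$ for $i\le2$.
\item By interior pointwise bounds, the restriction $S\colon\cS\to L^2(B')$ satisfies $|S|_x\le Ce^{C\lambda}$. The last term of \eqref{eq:ineq} thus contributes at most $CL^de^{C\lambda-2\sqrt L}\le\eps^2$.
\end{itemize}
Writing $N=\sum_{i\le2}\tn{\nabla^iW}$, we find $\tn{P^\dagger W}\le C\eps(N+\lambda^{1+d/4})$. We sum the interior estimate $\|w\|_{H^2(Q)}\le C\|P^\dagger w\|_{L^2(3Q)}+CL^2\|w\|_{L^2(3Q)}$ in the same way. With Proposition~\ref{prop:carleman}, it gives
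\[
N\le C\tn{P^\dagger W}+CL^2\tn W\le CL^2\lambda^{-1/2}\tn{P^\dagger W}.
\]
Since $\eps L^2\le1$, the term $\eps N$ can be absorbed. Proposition~\ref{prop:carleman} then yields
\begin{equation}\label{eq:W}
\tn W\le C\eps\lambda^{1/2+d/4}.
\end{equation}

\emph{Step 3: the potentials.} Let $f\in\cF_{l_0}$. The difference between $u_f^\dagger$ and the harmonic polynomial with trace $f$ vanishes on $\partial\Omega$, so it extends by Kelvin reflection to $|x|<1/r_1$. Thus $u_f^\dagger\in\cS$, it is smooth on $\overline B$, and $Wu_f^\dagger=Df$. By (N1), for $x\in B_{r_2}$ there are bounded numbers $c_\nu(x)$ such that the solution
\[
u=u_{f_i}^\dagger-\sum_\nu c_\nu(x)\,u^\dagger_{a_\nu(x)}
\]
satisfies $|u(y)|\le C|x-y|^2$. Then $\|u\|_x\le C\lambda^{-1-d/4}$, and therefore
\[
|Df_i(x)|\le C\lambda^{-1-d/4}|W_x|_x+C\sum_\nu|(Da_\nu(x))(x)| .
\]
By $\eqref{C2}_q$, \eqref{eq:gauge} and \eqref{eq:shell}, the last sum has norm at most $C\eta$ in $L^2(B_{r_2})$. With \eqref{eq:W}, we conclude that
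\begin{equation}\label{eq:gain}
\|Df_i\|_{L^2(B_{r_2})}\le C\eps\lambda^{-1/2}.
\end{equation}

\emph{Step 4: the conductivity.} On $B_{r_2}$ we have $\chi=1$, $Gf_i=0$ and
\[
qP_hu_{f_i}^\dagger=qP_\sigma Vf_i-P^\dagger Df_i-P_hDf_i .
\]
The left-hand side is supported in $B_{r_1}$. By \eqref{eq:Ph}, \eqref{eq:plain} and \eqref{eq:gain}, its norm in $H^{-2}(\RR^d;\cK)$ is at most $C(\eta+\eps\lambda^{-1/2}+\eps^2)\le C\eps\lambda^{-1/2}$. Set
\[
t=\frac{\tr h}{\tr\sigma^\dagger},\qquad H=h-t\sigma^\dagger,\qquad e=\dv h-t\dv\sigma^\dagger .
\]
Then $\tr H=0$ and $P_hu_{f_i}^\dagger=H:\nabla^2u^\dagger_{f_i}+e\cdot\nabla u^\dagger_{f_i}$. The map in (N2) has a left inverse that is bounded in $C^2(\overline B_{r_2})$, so
\[
\|qH\|_{H^{-2}}+\|qe\|_{H^{-2}}\le C\eps\lambda^{-1/2}.
\]
Since $\sigma^\dagger\nabla t=e-\dv H$, the same bound holds for $\|q\nabla t\|_{H^{-3}}$. It also holds for $\|qt\|_{H^{-3}}$, because any test function $\phi$ agrees on $B_{r_2}$ with $\partial_1(\chi\int_0^{x_1}\phi)$. We have proved that
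\[
\|qh\|_{H^{-3}}\le CL^{-s-1/6}.
\]
By \eqref{eq:start}, $\|qh\|_{H^k}\le1$. Interpolation gives $\|qh\|_{H^m}\le CL^{-(s+1/6)(k-m)/(k+3)}$. By \eqref{eq:k}, this is at most $L^{-s-1/12}$ when $L_*$ is large.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
\paragraph{Summary.} After a finite choice that is independent of the resolution, the smooth anisotropic Calder\'on problem reduces to one semidefinite feasibility problem of polynomial size. Every feasible point approximates the conductivity up to a diffeomorphism, and the error depends logarithmically on the noise.

\paragraph{Numerical perspectives.} The exponent in Theorem~\ref{thm:main} is large, and we do not claim that the program is practical. It would be useful to know whether a bounded number of tensor factors is enough.

\paragraph{An effective table.} The radius $\eps_*$ comes from quantitative estimates, but Lemma~\ref{lem:table} rests on compactness. A quantitative form of the uniqueness theorem at one fixed accuracy would bound the size of the table.

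\paragraph{Conductivities unknown near the boundary.} The assumption $\gamma=I$ near $\partial\Omega$ is what makes polynomially many boundary values exponentially accurate. We do not know how to remove it at polynomial cost.

\appendix
\section{Two integrations by parts}\label{app:parts}
For \eqref{I1}, drop the index $j$ and write $A=S+T$, where $S=\Delta+|\nabla\Phi|^2+c_g$ is symmetric and $T=2\nabla\Phi\cdot\nabla+\Delta\Phi$ is antisymmetric. Then $\|A^*a\|^2-\|Aa\|^2=-4\langle Sa,Ta\rangle$. The identity follows from
\[
\langle\Delta a,Ta\rangle=\int-2\Hess\Phi(\nabla a,\nabla a)+\tfrac12a^2\Delta^2\Phi,\qquad\langle wa,Ta\rangle=-\int a^2\,\nabla\Phi\cdot\nabla w,
\]
with $w=|\nabla\Phi|^2+c_g$.

For \eqref{I4}, put $u=e^{-\Phi}\alpha$ and $w=e^{-\Phi}\beta$, so that $Z_1=e^\Phi\nabla_1u$ and $Z_2=e^\Phi\nabla_2w$. Let
\[
\mathcal M=e^{-2\Phi}\Delta_2e^{2\Phi}=\Delta_2+4\nabla_2\Phi\cdot\nabla_2+b,\qquad b=2\Delta_2\Phi+4|\nabla_2\Phi|^2 .
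\]
The equation $A_2\alpha=0$ reads $(\mathcal M+c_g(y))u=0$. Since $\beta(x,\cdot)\in H_0^2(B)$, we have
\[
\langle A_1^*\alpha,A_2^*\beta\rangle=\int e^{2\Phi}w\,(\mathcal M+c_g(y))(\Delta_1+c_g(x))u=\int e^{2\Phi}w\,[\mathcal M,\Delta_1]u .
\]
Covariant derivatives in different factors commute, so
\[
[\mathcal M,\Delta_1]u=-8\Phi_{12}:\nabla_1\nabla_2u-2\nabla_1b\cdot\nabla_1u-4\nabla_2\Delta_1\Phi\cdot\nabla_2u-u\Delta_1b .
\]
We integrate the first and third terms by parts in $y$. The first two terms together then give
\[
\int e^{2\Phi}\big(8\Phi_{12}(\nabla_1u,\nabla_2w)+4w\,\nabla_1u\cdot\nabla_1\Delta_2\Phi\big).
\]
Since $\Delta_1b=2\Delta_1\Delta_2\Phi+8|\Phi_{12}|^2+8\nabla_2\Phi\cdot\nabla_2\Delta_1\Phi$, the last two give
\[
\int e^{2\Phi}\big(4u\,\nabla_2w\cdot\nabla_2\Delta_1\Phi+(2\Delta_1\Delta_2\Phi-8|\Phi_{12}|^2)uw\big).
\]
Their sum is \eqref{I4}.

\section{Proof of Lemma~\ref{lem:table}}\label{app:table}
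We use the following case of the theorem of \citet{OA26}; see also \citet[Theorem 1.1 and Corollary 1.2]{CFKU26}. \emph{If $d\ge3$ and $\gamma_1,\gamma_2$ are smooth positive definite conductivities on $\overline\Omega$ with $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, then $\gamma_2=\Psi_*\gamma_1$ for a smooth diffeomorphism $\Psi$ of $\overline\Omega$ that fixes $\partial\Omega$ pointwise.}

If $\gamma_1,\gamma_2\in\cA$, this $\Psi$ is the identity on the shell $r_0<|x|\le1$. Indeed, near each of its fixed points in the shell, $\Psi$ is a Euclidean motion. Near the boundary this motion fixes a piece of the sphere, so it is the identity. The set of points near which $\Psi$ is the identity is therefore nonempty, open and closed in the shell.

\paragraph{Coordinates near a reference.} Fix $\sigma_0\in\cA$. Let $\sigma'$ be smooth, equal to $I$ outside $B_{r_0}$, and close to $\sigma_0$ in $C^{k+3}$. For $x\in\overline B_{r_2}$, consider the following equations for $y$:
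\[
u^{\sigma'}_{a_\nu(x)}(y)=\theta(x)\,u^{\sigma_0}_{a_\nu(x)}(x)+(1-\theta(x))\,u^{\sigma'}_{a_\nu(x)}(x),\qquad1\le\nu\le d .
\]
If $\sigma'=\sigma_0$, then $y=x$ is a solution, and it is non-degenerate by (N1). By Schauder estimates and the implicit function theorem, there is a unique solution $y=\Theta(x)$ near $x$. The map $\Theta$ is smooth and tends to the identity in $C^{k+2}$ as $\sigma'\to\sigma_0$. By uniqueness, $\Theta(x)=x$ where $\theta(x)=0$. Hence $\Theta$ extends by the identity to a diffeomorphism of $\RR^d$.

The conductivity $\sigma^\dagger=(\Theta^{-1})_*\sigma'$ has the potentials $u^{\sigma'}_f\circ\Theta$. There is thus $\varrho(\sigma_0)>0$ such that, if $\|\sigma'-\sigma_0\|_{C^{k+3}}<\varrho(\sigma_0)$, then $\|\sigma^\dagger-\sigma_0\|_{C^{k+1}}\le\eps(\sigma_0)$ and \eqref{eq:gauge} holds with $\sigma'$ in place of $\gamma$. The case $\nu=0$ is trivial.

Let $O(\sigma_0)$ be the set of $\gamma\in\cA$ that are mapped to such a $\sigma'$ by a smooth diffeomorphism equal to the identity outside $B_{r_0}$. For these $\gamma$, we have $u_f^{\sigma'}=u_f^\gamma$ outside $B_{r_0}$, so the conclusion of the lemma holds. It remains to find, from the data, a $\sigma_0$ with $\gamma\in O(\sigma_0)$.

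\paragraph{The table.} The class $\cA$ is compact in $C^\infty$. The set $O(\sigma_0)$ is open in $\cA$ and contains $\sigma_0$. By the uniqueness theorem, it is a union of fibres of $\gamma\mapsto\Lambda_\gamma$. We claim that there are $l_*$ and $\delta_*$ such that each set
\[
\{\gamma\in\cA:\|\Lambda_\gamma^{l_*}-\Lambda_{\hat\gamma}^{l_*}\|\le3\delta_*\},\qquad\hat\gamma\in\cA,
\]
lies in some $O(\sigma_0)$. Otherwise, the claim fails for $l_*=n$ and $\delta_*=1/n$ at some $\hat\gamma_n$. We may assume that $\hat\gamma_n\to\hat\gamma$. Each of the corresponding sets contains some $\gamma_n\notin O(\hat\gamma)$. A limit point $\gamma$ of $(\gamma_n)$ satisfies $\gamma\notin O(\hat\gamma)$ and $\Lambda_\gamma=\Lambda_{\hat\gamma}$, which is a contradiction.

Take a finite $\delta_*$-net of $\{\Lambda^{l_*}_{\hat\gamma}:\hat\gamma\in\cA\}$, and pair each of its elements with a $\sigma_0$ given by the claim. If $\|z'-\Lambda_\gamma^{l_*}\|\le\delta_*$, an element of the net nearest to $z'$ is within $2\delta_*$ of $z'$, and hence within $3\delta_*$ of $\Lambda^{l_*}_\gamma$. Therefore $\gamma\in O(\sigma_0)$. \qed

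\end{document}
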